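\documentclass[article,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,dsfont,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathds{1}}
\newcommand{\m}[1]{\mathcal{#1}}

\begin{document}

\title{The Information Rate of the Deletion Channel\\ via Meeting Events}
\author{Claude}
\date{Autonomous unpublished manuscript}
\parskip 3pt
\maketitle

\begin{abstract}
The mutual information rate of the deletion channel has been studied through bounds, endpoint expansions and simulation. We show that for every deletion probability in $(0,1)$ and every i.i.d.\ input, or more generally every Markov input with positive transitions, the rate is given by an explicit series whose terms are nonnegative and decay exponentially. It follows that the rate is real-analytic, and that it can be computed to accuracy $\epsilon$ in deterministic time polynomial in $1/\epsilon$. The decay is obtained by showing that two deletion patterns, drawn independently given the input and the output, are exponentially unlikely to stay apart. We also prove an entropy-power inequality for the position of a deleted symbol. It implies that the rate of every i.i.d.\ input is strictly convex in the deletion probability, and that the best rate of positively correlated first-order Markov inputs is convex. The latter is the analogue, for this class of inputs, of a conjecture of Dalai on the capacity.
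\end{abstract}

\section{Introduction}\label{sec:intro}

The deletion channel removes each input symbol independently with probability $d$, and outputs the remaining symbols in order. Write $\alpha=1-d$. For a stationary source $X$, let $Y$ be the output produced by $X^n$, and let
\begin{align*}
R=\lim_{n\to\infty}\frac1n I(X^n;Y).
\end{align*}
For an i.i.d.\ source this is the rate achieved by random codes. Even for fair bits, it is hard to determine. The reason is that the probability of an output $y$ given an input $x$ involves the number $N(x,y)$ of ways to obtain $y$ from $x$ by deletions~\cite{dsv12}.

For fair bits, Gallager's bound~\cite{gallager} gives $R\ge\log2-h(d)$ for $d\le1/2$, where $h$ is the binary entropy function. The first terms of the expansion at $d=0$ were found by Kanoria and Montanari~\cite{km13}. Han, Ordentlich and Shayevitz~\cite{hos16} improved the upper and lower bounds using the support of the joint distribution. Positivity for all $d<1$, conjectured in~\cite{piw24}, was proved by Jeong and Pernice~\cite{jp26}, and Sun~\cite{sun26} showed that $R=\Theta(\alpha^3)$ as $\alpha\to0$. In the interior of the interval, the known deterministic approximations with a proven rate use blocks of length about $1/\epsilon$ to reach accuracy $\epsilon$, and so take exponential time. To our knowledge, it was not known there whether $R$ is differentiable or convex.

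Throughout, logarithms are natural unless stated otherwise, and the alphabet $\m X$ has size $q\ge2$. A \emph{positive source} is a stationary Markov chain of some finite order $r\ge1$, all of whose transition probabilities are positive. This includes the i.i.d.\ sources of full support. Following~\cite{hos16}, we call the deletion pattern the \emph{action} of the channel. It is an i.i.d.\ $\mathrm{Bern}(\alpha)$ vector $A=A^n$, independent of $X$, where $A_i=1$ means that $X_i$ is retained. We write $Y=A(X^n)$, and define
\begin{align*}
\iota_n\triangleq I(A_1;A_n\mid X^n,Y),\qquad n\ge2.
\end{align*}
Let $\tilde H$ be the entropy rate of the output produced by the infinite input. For an i.i.d.\ source, $\tilde H=H(X_1)$. Our first main result is the following.

\begin{theorem}\label{thm:series}
For every positive source and every $0<d<1$, there are $C,c>0$ such that $0\le\iota_n\le Ce^{-cn}$, and
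\begin{align}\label{eq:series}
R=(1-d)\tilde H-h(d)+\sum_{n=2}^\infty\iota_n .
\end{align}
Furthermore:
\begin{enumerate}
\item $R$ is jointly real-analytic in $d\in(0,1)$ and the positive transition probabilities.
\item For a fixed source, $U(d)\triangleq\sum_n\iota_n$ extends holomorphically to a complex neighborhood of $[0,1)$.
\item For fixed rational $d$ and fixed rational transition probabilities, $R$ can be computed to within $\epsilon$ in deterministic time $(1/\epsilon)^{O(1)}$.
\end{enumerate}
\end{theorem}

Each $\iota_n$ is a polynomial in $d$, obtained by counting subsequences of words of length $n$. By the second statement, the whole curve for an i.i.d.\ source is determined by the Taylor coefficients of $U$ at $d=0$. For fair bits, $U$ is the free energy of the planted random subsequence model of~\cite{jp26}. That model therefore has no phase transition. In particular, nothing singular happens at $d=1/2$, where Gallager's bound vanishes.

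Our second main result concerns the shape of the curve. Dalai~\cite{dalai} conjectured that the capacity of the binary deletion channel is convex in $d$. For a distribution $\pi$ of full support and $\tau\ge0$, let the \emph{$(\pi,\tau)$-chain} be the stationary source that repeats its last symbol with probability $\tau/(1+\tau)$, and otherwise draws a fresh symbol from $\pi$. In the binary case, these are exactly the positive first-order chains with nonnegative correlation, a class used for achievability in~\cite{dg06}.

\begin{theorem}\label{thm:convex}
For every i.i.d.\ source of full support, $R$ is strictly convex. More precisely, as a function of $\alpha\in(0,1)$ it satisfies
\begin{align}\label{eq:ode}
\alpha^2R''(\alpha)\ \ge\ \exp\big(\alpha R'(\alpha)-R(\alpha)\big)-1\ >\ 0 .
\end{align}
Moreover, the supremum of $R$ over all $(\pi,\tau)$-chains is convex in $d\in(0,1)$.
\end{theorem}

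Let us outline the main ideas. The starting point is the identity
\begin{align}\label{eq:action}
I(X^n;Y)=H(Y)-nh(d)+H(A\mid X^n,Y),
\end{align}
whose last term is the \emph{intrinsic uncertainty} of~\cite{hos16}. In Section~\ref{sec:series} we observe that $\iota_n$ is its second difference in $n$. Monotone refinements of this kind, with nonnegative increments, are not new. They underlie the lower bounds of Papailiopoulos~\cite{pap26}, who traces them to~\cite{isw16} and to work of Chen on renewal sources. Our contribution is that the increments decay exponentially.

To see why they do, draw a second action $A'$ from the conditional distribution of $A$ given $(X^n,Y)$, conditionally independently of $A$. Let
\begin{align*}
K_i=A_1+\cdots+A_i,\qquad K'_i=A'_1+\cdots+A'_i .
\end{align*}
We say that the two actions \emph{meet} at time $i$ if $K_i=K'_i$. They always meet at times $0$ and $n$. We will show that $\iota_n$ is controlled by the probability of the event
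\begin{align*}
\m B_n\triangleq\{K_i>K'_i\ \text{ for all }0<i<n\}.
\end{align*}

\begin{theorem}\label{thm:meet}
For every positive source and every $0<d<1$, there are $C,c>0$ such that $\Pr(\m B_n)\le Ce^{-cn}$ for all $n\ge2$.
\end{theorem}

This is proved in Section~\ref{sec:meet}, in two steps. First, the actions must often be close. When they are far apart, $A'$ matches fresh input symbols against output symbols that were produced earlier, and a block test detects this. Block tests were used for positivity of the rate in~\cite{jp26,sun26}. Second, whenever the actions are close, duplicating a short piece of the input makes them meet. A counting argument, in the spirit of Kesten's pattern theorem~\cite{kesten}, then shows that avoiding every meeting is exponentially unlikely.

Theorem~\ref{thm:convex} is proved in Section~\ref{sec:convex}. It rests on the fact that two successive deletions cannot remove the same position. Inserting this single constraint into the adjacency bound of~\cite{hos16} yields an entropy-power inequality, valid for every input distribution (Theorem~\ref{thm:epi}). Section~\ref{sec:examples} contains examples.

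We do not determine the capacity, and Dalai's conjecture for unrestricted inputs remains open. Certified numerical bounds on the capacity can be found in~\cite{pap26}. We also stress that~\eqref{eq:series} is a convergent series rather than a closed form, and that the constants in our proofs depend on $d$ and on the source, and are poor.

\section{A Series via Actions}\label{sec:series}

In this section we derive Theorem~\ref{thm:series} from Theorem~\ref{thm:meet}. We write $P(x)$ for the probability of the word $x$ under the source, and $p>0$ for the smallest transition probability.

\subsection{The Terms of the Series}

All actions that map $x$ to $y$ have the same probability. Hence, given $(X^n,Y)$, the action is uniform on a set of size $N(X^n,Y)$, and
\begin{align*}
u_n\triangleq H(A\mid X^n,Y)=\E\log N(X^n,Y),\qquad u_0=u_1=0 .
\end{align*}
If $A_1$ or $A_n$ is also given, the rest of the action is uniform on the corresponding set for a shorter word. By stationarity and the chain rule,
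\begin{align*}
H(A_1\mid X^n,Y)=u_n-u_{n-1},\qquad H(A_1\mid A_n,X^n,Y)=u_{n-1}-u_{n-2}.
\end{align*}
Therefore $\iota_n=u_n-2u_{n-1}+u_{n-2}$, and
\begin{align}\label{eq:partial}
u_n-u_{n-1}=\sum_{k=2}^n\iota_k .
\end{align}

Fix $(x,y)$ with $N(x,y)>0$. Let $w_{st}$ be the fraction of the actions mapping $x$ to $y$ that have $a_1=s$ and $a_n=t$, and let $w_{s\cdot}$ and $w_{\cdot t}$ be its marginals. For an action $a$ with $a(x)=y$, put
\begin{align*}
\Delta_n(x,a)\triangleq\log\frac{w_{a_1a_n}}{w_{a_1\cdot}\,w_{\cdot a_n}} .
\end{align*}
Then $\iota_n=\E\Delta_n(X^n,A)$. Note that the function $\Delta_n$ depends neither on $d$ nor on the source.

\begin{lemma}\label{lem:det}
For every $(x,y)$ with $N(x,y)>0$,
\begin{align*}
\E\big[|\Delta_n|\ \big|\ x,y\big]\le4(n+1)\Pr(\m B_n\mid x,y).
\end{align*}
\end{lemma}

\begin{proof}
We first claim that
\begin{align}\label{eq:det}
w_{10}w_{01}-w_{11}w_{00}=\Pr(\m B_n\mid x,y).
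\end{align}
This is the path-switching argument of Karlin and McGregor~\cite{km59}. Consider pairs of actions mapping $x$ to $y$, with $(a_1,a_n)=(1,0)$ and $(a'_1,a'_n)=(0,1)$. Those that do not meet at any time $0<i<n$ are exactly the pairs in $\m B_n$. For any other pair, exchange the tails after the first such meeting. Both new actions still map $x$ to $y$, and their end values are $(1,1)$ and $(0,0)$. Conversely, for a pair with these end values, $K_i-K'_i$ goes from $1$ at time $1$ to $-1$ at time $n-1$, so the pair meets in between. The exchange is thus a bijection, which proves~\eqref{eq:det}.

For each of the four pairs $(s,t)$, the numbers $v=w_{st}$ and $v'=w_{s\cdot}w_{\cdot t}$ differ by exactly the determinant in~\eqref{eq:det}. If $0<v\le v'$, then $v\log(v'/v)\le v'-v$. If $v>v'$, then
\begin{align*}
v\log\frac v{v'}\le(v-v')\Big(1+\log\frac v{v'}\Big)\le(v-v')(n+1),
\end{align*}
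since $v/v'\le1/w_{s\cdot}\le N(x,y)\le2^n$. Summing over $(s,t)$ proves the lemma.
\end{proof}

\subsection{Convergence and Analyticity}

We use two facts about a function of a stationary finite Markov chain whose transition matrix is strictly positive. Its conditional entropies given the last $m$ symbols converge to its entropy rate exponentially in $m$~\cite{birch}. Its entropy rate is a real-analytic function of the transition matrix~\cite[Theorem~1.1]{hm06}.

\begin{proof}[Proof of Theorem~\ref{thm:series}]
By Lemma~\ref{lem:det} and Theorem~\ref{thm:meet}, after adjusting the constants,
\begin{align}\label{eq:abs}
0\le\iota_n\le\E|\Delta_n|\le Ce^{-cn}.
\end{align}
By~\eqref{eq:partial}, $u_n/n\to U(d)$. The word $Y$ is the prefix of length $K_n$ of the infinite output. Its entropy differs from that of the prefix of length $\lfloor\alpha n\rfloor$ by at most $H(K_n)+\E|K_n-\lfloor\alpha n\rfloor|\log q=O(\sqrt n)$. Thus $H(Y)/n\to\alpha\tilde H$, and~\eqref{eq:action} gives~\eqref{eq:series}.

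\emph{Statement 1.} Let $\theta$ denote the transition probabilities, and write $|a|=\sum_ia_i$. Then
\begin{align}\label{eq:poly}
\iota_n(d,\theta)=\sum_{x,a}P_\theta(x)\,(1-d)^{|a|}d^{\,n-|a|}\,\Delta_n(x,a).
\end{align}
For $n\ge r$, $P_\theta(x)$ is a product of transition probabilities and one stationary probability, and the latter is a rational function of $\theta$. Fix a real point $(d_0,\theta_0)$, and let $c$ be as in~\eqref{eq:abs} at that point. On a small complex neighborhood, each of the at most $2n+1$ probability factors in~\eqref{eq:poly} is holomorphic, with modulus at most $e^{c/4}$ times its value at $(d_0,\theta_0)$. Hence $|\iota_n|\le Ce^{c/4}e^{-cn/2}$ on this neighborhood, and the sum of the series is holomorphic there.

It remains to treat $\tilde H$. Let $\Pi$ be the transition matrix of the chain of $r$-blocks of $X$. Sampled at the retained positions, this chain is stationary and Markov, with transition matrix
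\begin{align*}
\sum_{j\ge1}\alpha d^{\,j-1}\Pi^j=\alpha\Pi(\mathrm{Id}-d\Pi)^{-1}.
\end{align*}
This matrix is analytic in $(d,\theta)$, and is strictly positive since $\Pi^r$ is. The output is a function of the sampled chain, so $\tilde H$ is analytic.

\emph{Statement 2.} Only the point $d=0$ is left. Let $d$ be complex with $|d|\le\delta$. By Lemma~\ref{lem:det}, the sum of $|\Delta_n(x,a)|$ over the actions mapping $x$ to $y$ is at most $4(n+1)$ times the number of pairs of such actions in $\m B_n$.

Fix a pair $(a,a')$ in $\m B_n$ with $|a|=|a'|=m$. For each $j$, the $j$th position retained by $a$ strictly precedes the $j$th position retained by $a'$. So the event $a(X^n)=a'(X^n)$ forces $m$ distinct input symbols to equal earlier ones, and has probability at most $(1-p)^m$. It follows that
\begin{align*}
|\iota_n(d)|\le4(n+1)\sum_{m=0}^n\binom nm^2\big((1+\delta)(1-p)\big)^m\delta^{n-m}
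\le4(n+1)\Big(\sqrt{(1+\delta)(1-p)}+\sqrt\delta\Big)^{2n}.
\end{align*}
For small $\delta$ this decays exponentially, so the series is holomorphic near $0$.

\emph{Statement 3.} By~\eqref{eq:partial} and~\eqref{eq:abs}, $u_n-u_{n-1}$ is within $\epsilon/4$ of $U(d)$ for some $n=O(\log(1/\epsilon))$. It can be evaluated by listing the $(2q)^n$ pairs $(x,a)$. Likewise, $\tilde H$ is within $\epsilon/4$ of a conditional entropy of $O(\log(1/\epsilon))$ output symbols, which can be evaluated by enumeration.
\end{proof}

\section{A Bound on Meeting Events}\label{sec:meet}

We now prove Theorem~\ref{thm:meet}. The source and $d$ are fixed. Put $\kappa=p^{-r}$. The past affects only the first $r$ transition factors of a word, so for every word $x$ of length $L$,
\begin{align}\label{eq:mix}
\kappa^{-1}P(x)\le\Pr\big(X_{i+1}^{i+L}=x\mid X^i\big)\le\kappa P(x),\qquad P(x)\ge p^L.
\end{align}
Let $I_L=I(X^L;A(X^L))$. We need only the following crude estimate, which is proved in the appendix.

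\begin{lemma}\label{lem:sqrt}
There is $c_0>0$ such that $I_L\ge c_0\sqrt L$ for all large $L$.
\end{lemma}

Using Lemma~\ref{lem:sqrt}, fix $L\ge r$ such that
\begin{align}\label{eq:L}
\lambda\triangleq\frac{I_L}{4\kappa}\ge1+\log\big(2\kappa(L+1)\big).
\end{align}
Let $k=\lfloor n/L\rfloor$. For $1\le l\le k$, \emph{block} $l$ consists of the positions $(l-1)L+1,\ldots,lL$, and $X_{[l]}$ denotes the input on that block. We call block $l$ \emph{far} if $K'_{lL}\le K_{(l-1)L}$, and \emph{near} otherwise.

\subsection{Many Blocks Are Near}

\begin{lemma}\label{lem:near}
There is $\gamma\in(0,1)$ such that, with probability at least $1-e^{-2\gamma^2k}-e^{-k}$, more than $\gamma k$ blocks are near.
\end{lemma}

\begin{proof}
Let $W(y|x)$ be the deletion channel on inputs of length $L$, and let $Q(y)=\sum_xP(x)W(y|x)$. For $|x|=L$ and $|y|\le L$, define the score
\begin{align*}
s(x,y)\triangleq\log\Big(1+\frac{W(y|x)}{Q(y)}\Big).
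\end{align*}
It takes values in $[0,b]$, where $b=\log(1+p^{-L})$. It also satisfies
\begin{align}\label{eq:score}
\E\,s\big(X^L,A(X^L)\big)\ge I_L,\qquad\E\,e^{s(X^L,y)}=2\quad\text{for every fixed }y .
\end{align}
Set $\gamma=\lambda/b$, which is at most $1/4$. Let $s_l$ be the score of $X_{[l]}$ and the word that $A'$ extracts from it.

The pair $(X^n,A')$ has the same distribution as $(X^n,A)$. By~\eqref{eq:mix}, \eqref{eq:score} and $s\ge0$, the conditional mean of $s_l$, given $X$ and $A'$ on the earlier blocks, is at least $I_L/\kappa=4\lambda$. Azuma's inequality gives
\begin{align}\label{eq:azuma}
\Pr\Big(\sum_{l=1}^ks_l\le2\lambda k\Big)\le e^{-2\gamma^2k}.
\end{align}

Next, fix integers $0=m_0\le m_1\le\cdots\le m_k$ with increments at most $L$. There are $(L+1)^k$ such sequences $\mathbf m$. Define
\begin{align*}
S_{\mathbf m}\triangleq\sum_{l:\ m_l\le K_{(l-1)L}}s\big(X_{[l]},Y_{m_{l-1}+1}^{m_l}\big).
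\end{align*}
Whether $l$ appears in this sum is determined by $X$ and $A$ on the blocks preceding $l$. If it does appear, then the word $Y_{m_{l-1}+1}^{m_l}$ is determined by them as well. Conditioning block by block, and using~\eqref{eq:mix} and~\eqref{eq:score}, we get $\E e^{S_{\mathbf m}}\le(2\kappa)^k$. By~\eqref{eq:L},
\begin{align}\label{eq:union}
\Pr\Big(\max_{\mathbf m}S_{\mathbf m}>\lambda k\Big)\le\big(2\kappa(L+1)e^{-\lambda}\big)^k\le e^{-k}.
\end{align}
For $m_l=K'_{lL}$, the quantity $S_{\mathbf m}$ is the sum of $s_l$ over the far blocks. Outside the events in~\eqref{eq:azuma} and~\eqref{eq:union}, the near blocks therefore have total score greater than $\lambda k$. Each contributes at most $b$, and the lemma follows.
\end{proof}

\subsection{Creating Meetings}

A \emph{configuration} of length $n$ is a triple $\omega=(x,a,a')$ with $|x|=n$ and $a(x)=a'(x)$. Writing $y$ for the common output, its probability is
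\begin{align}\label{eq:mu}
\mu(\omega)=\frac{P(x)\,\alpha^{|y|}d^{\,n-|y|}}{N(x,y)} .
\end{align}
We use~\eqref{eq:mu} for all lengths. The configurations of each given length have total mass $1$.

Let $\omega\in\m B_n$, and let $l\ge2$ be a near block. Put $i=(l-1)L$. Then $K'_i<K_i<K'_{lL}$, so there is a first time $j>i$ with $K'_j=K_i$, and $j<lL$. Replace the segment $z=x_{i+1}^j$ by two consecutive copies of itself, and define the actions on these copies as follows:
\begin{align*}
\begin{array}{c|cc}
 &\text{first copy of }z&\text{second copy of }z\\\hline
\text{new }a&0\cdots0&a_{i+1}\cdots a_j\\
\text{new }a'&a'_{i+1}\cdots a'_j&0\cdots0
\end{array}
\end{align*}
Both actions still produce $y$. Along the first copy, the difference $K-K'$ is positive until the last position, where it is zero. Along the second copy it is nondecreasing, and ends at the old value $K_j-K'_j>0$. Elsewhere it keeps its old values. Thus the operation creates exactly one interval of meeting times, and this interval starts at the end of the first copy. The operation can be performed simultaneously in any set of near blocks with $l\ge2$, since the segments are disjoint.

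\begin{lemma}\label{lem:surgery}
Let $\m E$ be the set of configurations in $\m B_n$ that have at least $g$ near blocks with $l\ge2$. For $1\le t\le g$,
\begin{align*}
\mu(\m E)\le\bigg(\frac{M\sqrt{ekt}}{g}\bigg)^t,\qquad M\triangleq L(pd)^{-L}.
\end{align*}
\end{lemma}

\begin{proof}
A \emph{plan} $\sigma$ consists of $t$ distinct blocks with $l\ge2$, together with a length in $\{1,\ldots,L\}$ for each. There are at most $\binom ktL^t$ plans. Let $|\sigma|\le tL$ be the sum of the lengths. Let $x^\sigma$ be obtained from $x$ by duplicating, in each chosen block, the initial segment of the given length. Define
\begin{align*}
\rho(\omega,\sigma)\triangleq\frac{N(x^\sigma,y)}{N(x,y)}\ge1 .
\end{align*}
For $\omega\in\m E$, let $\Sigma(\omega)$ be the set of plans that use only near blocks, with the lengths $j-i$ prescribed above. Then $|\Sigma(\omega)|\ge\binom gt$. For $\sigma\in\Sigma(\omega)$, let $\omega^\sigma$ be the result of the operation. We bound the total mass of the pairs $(\omega,\sigma)$ with the two weights $1/\rho$ and $\rho$.

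Each duplication adds at most $L$ transition factors to $P(x)$, and changes at most $r\le L$ others. Hence $P(x^\sigma)\ge p^{2tL}P(x)$, and by~\eqref{eq:mu},
\begin{align*}
\mu(\omega^\sigma)\ge(p^2d)^{tL}\,\frac{\mu(\omega)}{\rho(\omega,\sigma)} .
\end{align*}
Fix the ordered list of the $t$ lengths. The map $(\omega,\sigma)\mapsto\omega^\sigma$ is then injective. Indeed, the $t$ interior meeting intervals of $\omega^\sigma$ locate the ends of the first copies, and the lengths allow us to undo each operation. All the images have the same length, so their total mass is at most $1$. Summing over the lists gives
\begin{align}\label{eq:first}
\sum_{\omega\in\m E}\sum_{\sigma\in\Sigma(\omega)}\frac{\mu(\omega)}{\rho(\omega,\sigma)}\le\big(L(p^2d)^{-L}\big)^t.
\end{align}

On the other hand, for every fixed plan $\sigma$, summing over all configurations of length $n$ gives
\begin{align*}
\sum_\omega\mu(\omega)\rho(\omega,\sigma)\le\sum_xP(x)\sum_y\alpha^{|y|}d^{\,n-|y|}N(x^\sigma,y)=d^{-|\sigma|},
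\end{align*}
because $\alpha^{|y|}d^{\,n+|\sigma|-|y|}N(x^\sigma,y)$ is the output distribution for the input $x^\sigma$. Hence
\begin{align}\label{eq:second}
\sum_{\omega\in\m E}\sum_{\sigma\in\Sigma(\omega)}\mu(\omega)\rho(\omega,\sigma)\le\binom kt\big(Ld^{-L}\big)^t.
\end{align}
By the Cauchy--Schwarz inequality, \eqref{eq:first} and~\eqref{eq:second} imply
\begin{align*}
\mu(\m E)\binom gt\le M^t\binom kt^{1/2}.
\end{align*}
The lemma follows from $\binom gt\ge(g/t)^t$ and $\binom kt\le(ek/t)^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meet}]
We may assume that $k$ is large. Take $g=\lceil\gamma k/2\rceil$ and $t=\lfloor\gamma^2k/(16eM^2)\rfloor$. Then $1\le t\le g$, and Lemma~\ref{lem:surgery} gives $\mu(\m E)\le2^{-t}$. A configuration in $\m B_n$ with more than $\gamma k$ near blocks belongs to $\m E$. By Lemma~\ref{lem:near},
\begin{align*}
\Pr(\m B_n)\le e^{-2\gamma^2k}+e^{-k}+2^{-t}.
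\end{align*}
Both $k$ and $t$ grow linearly in $n$, which proves the theorem.
\end{proof}

\section{Convexity via Adjacency Events}\label{sec:convex}

\subsection{An Entropy-Power Inequality}

Let $X^{(n)}$ be a random word of length $n$ with an arbitrary distribution. Delete its symbols one at a time: $X^{(j-1)}$ is obtained from $X^{(j)}$ by removing a position $D_j$, chosen uniformly and independently. Fix $m<n$, and define
\begin{align*}
f(j,m)&\triangleq I\big(X^{(j)};X^{(m)}\big),&&m\le j\le n,\\
\Phi_j&\triangleq\exp H\big(D_j\mid X^{(j)},X^{(m)}\big),&&m<j\le n.
\end{align*}
Thus $\Phi_j\le j$ is the effective number of candidates for the next deleted position. The following result plays a role similar to that of Costa's concavity of entropy power under Gaussian noise~\cite{costa}.

\begin{theorem}\label{thm:epi}
For every distribution of $X^{(n)}$,
\begin{align}
f(j-1,m)-f(j,m)&=\log\frac j{\Phi_j},&&m<j\le n,\label{eq:debruijn}\\
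\Phi_{j+1}&\ge\Phi_j+1,&&m<j<n.\label{eq:epi}
\end{align}
In particular, $f(j,m)$ is convex in $j$.
\end{theorem}

\begin{proof}
The pair $(X^{(j)},D_j)$ determines $X^{(j-1)}$, and is conditionally independent of $X^{(m)}$ given $X^{(j-1)}$. Therefore
\begin{align*}
f(j-1,m)=I\big(X^{(j)},D_j;X^{(m)}\big)=f(j,m)+I\big(D_j;X^{(m)}\mid X^{(j)}\big).
\end{align*}
Since $D_j$ is uniform and independent of $X^{(j)}$, this is~\eqref{eq:debruijn}.

Let $Z=(X^{(j+1)},X^{(m)})$. Let $V$ and $V'$ be the positions in $X^{(j+1)}$ of the first and second symbols deleted from it. The word $X^{(j-1)}$ depends on them only through the set $\{V,V'\}$, so they are exchangeable given $Z$. Also, $(X^{(j+1)},V)$ is conditionally independent of $(D_j,X^{(m)})$ given $X^{(j)}$. Hence
\begin{align*}
H(V'\mid Z)=H(V\mid Z)=\log\Phi_{j+1},\qquad H(V'\mid V,Z)=\log\Phi_j .
\end{align*}

Fix a value $z$, and let $\nu$ be the common conditional distribution of $V$ and $V'$. The conditional joint distribution is supported on $\{v\ne v'\}$. By the simplest form of the adjacency bound~\cite{hos16}, or directly by data processing for relative entropy,
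\begin{align*}
I(V;V'\mid Z=z)\ge-\log\Big(1-\sum_v\nu(v)^2\Big)\ge-\log\big(1-e^{-H(\nu)}\big).
\end{align*}
The second step uses $\sum_v\nu(v)^2\ge e^{-H(\nu)}$. The function $t\mapsto-\log(1-e^{-t})$ is convex on $t>0$, so averaging over $z$ gives
\begin{align*}
\log\frac{\Phi_{j+1}}{\Phi_j}\ge-\log\Big(1-\frac1{\Phi_{j+1}}\Big),
\end{align*}
which is~\eqref{eq:epi}. Finally, $\Phi_j\le j$ implies
\begin{align*}
\frac{\Phi_{j+1}}{j+1}\ge\frac{\Phi_j+1}{j+1}\ge\frac{\Phi_j}j .
\end{align*}
So the differences in~\eqref{eq:debruijn} are nonincreasing in $j$.
\end{proof}

\subsection{Passing to the Rate}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Fix $\pi$, and let $R(\alpha,\tau)$ be the rate of the $(\pi,\tau)$-chain. By Theorem~\ref{thm:series}, it is continuous on $(0,1)\times[0,\infty)$ and analytic in $\alpha$.

Suppose the symbols of this chain are retained independently with probability $s$. The gaps between retained symbols are i.i.d.\ geometric, so the result is a chain of the same form. Its repetition probability is $s\varrho/(1-(1-s)\varrho)$, where $\varrho=\tau/(1+\tau)$. That is, it is the $(\pi,s\tau)$-chain.

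Let $X^{(n)}$ consist of the first $n$ symbols of the $(\pi,\tau)$-chain. Attach independent uniform marks in $[0,1]$ to the symbols, and let $X_{\le s}$ be the subword of $X^{(n)}$ with marks at most $s$. Fix $0<a<s<1$. The word $X_{\le s}$ is a prefix of a $(\pi,s\tau)$-chain, and $X_{\le a}$ is its output through a deletion channel with retention probability $a/s$. Replacing the random length of this prefix by $\lfloor sn\rfloor$ changes each of the relevant entropies by $O(\sqrt n)$. Thus
\begin{align*}
\frac1nI(X_{\le s};X_{\le a})\ \longrightarrow\ G(s,a)\triangleq sR(a/s,s\tau).
\end{align*}

Given that the two words have lengths $j$ and $m$, they are distributed as $(X^{(j)},X^{(m)})$. Conditioning on the lengths changes the mutual information by $O(\log n)$. By data processing, $f(j,m)$ is nonincreasing in $j$ and nondecreasing in $m$, and it is at most $n\log q$. Now let $j/n\to s$ and $m/n\to a$. By concentration of the lengths, all limit points of $f(j,m)/n$ lie between $G(s+\epsilon,a-\epsilon)$ and $G(s-\epsilon,a+\epsilon)$, for every small $\epsilon>0$. By continuity,
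\begin{align}\label{eq:limit}
\frac1nf(j,m)\longrightarrow G(s,a).
\end{align}
Theorem~\ref{thm:epi} now shows that $G(s,a)$ is convex in $s\in(a,1)$.

For $\beta\ge0$, put $F_\beta(\alpha)=R(\alpha,\beta/\alpha)$. Choosing $\tau=\beta/a$, we have
\begin{align*}
F_\beta(\alpha)=\frac\alpha a\,G\Big(\frac a\alpha,a\Big),\qquad a<\alpha<1 .
\end{align*}
The right-hand side is a perspective of a convex function, and so is convex in $\alpha$. As $a$ is arbitrary, $F_\beta$ is convex on $(0,1)$. For each $\alpha$, the supremum of $R(\alpha,\tau)$ over $\pi$ and $\tau$ equals the supremum of $F_\beta(\alpha)$ over $\pi$ and $\beta$. This is a supremum of convex functions, which proves the last assertion of the theorem.

Now take $\tau=0$, so that the source is i.i.d., and put $\Psi(\alpha)=\alpha R'(\alpha)-R(\alpha)$. Then $-\partial_sG(s,a)=\Psi(a/s)$. By convexity, the difference in~\eqref{eq:debruijn} lies between the difference quotients of $-f(\cdot,m)$ over the $\epsilon n$ steps on either side of $j$. Using~\eqref{eq:limit} and letting $\epsilon\to0$, we obtain
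\begin{align*}
\log\frac j{\Phi_j}\longrightarrow\Psi(a/s).
\end{align*}
In particular $\Psi\ge0$. By~\eqref{eq:epi}, $j-\Phi_j$ is nonincreasing in $j$. Hence $s(1-e^{-\Psi(a/s)})$ is nonincreasing in $s$, or equivalently, $(1-e^{-\Psi(\alpha)})/\alpha$ is nondecreasing in $\alpha$. Differentiating gives $\alpha\Psi'\ge e^\Psi-1$. Since $\Psi'=\alpha R''$, this is the first inequality in~\eqref{eq:ode}.

Suppose finally that $\Psi(\alpha_0)=0$ for some $\alpha_0$. As $\Psi$ is nonnegative and nondecreasing, it vanishes on $(0,\alpha_0]$, and by analyticity it vanishes everywhere. Then $R$ is linear. This is impossible, because $R=\alpha H(X_1)-h(d)+U(d)$ with $U$ analytic at $0$, so that $R'$ is unbounded as $d\to0$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Fair Bits}

In this subsection, entropies are measured in bits, and $\ell=\log_23$. Counting subsequences of words of length at most four gives
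\begin{align*}
u_2&=\alpha d,\\
u_3&=\big(\tfrac32+\tfrac34\ell\big)\alpha d^2+\big(1+\tfrac34\ell\big)\alpha^2d,\\
u_4&=\big(\tfrac52+\tfrac32\ell\big)\alpha d^3+\big(\tfrac{11}4+\tfrac{27}8\ell\big)\alpha^2d^2+\big(\tfrac94+\tfrac34\ell\big)\alpha^3d .
\end{align*}
Every partial sum of~\eqref{eq:series} is a lower bound on $R$. By~\eqref{eq:partial}, the first three terms give $R\ge\alpha-h(d)+u_4-u_3$. At $d=0.2$ this is $R\ge0.3025$. For comparison, Gallager's bound is about $0.2781$ at this point, and the bound of~\cite{hos16} is about $0.2898$. Theorem~\ref{thm:series} shows that these lower bounds converge to the exact rate exponentially fast, for every $0<d<1$.

\subsection{Large Alphabets}

The function $\alpha\log q-h(\alpha)$ is what~\eqref{eq:series} gives for a uniform source when the intrinsic uncertainty is ignored. For this function, $\alpha R'-R=-\log(1-\alpha)$ and $\alpha^2R''=\alpha/(1-\alpha)$, so the first inequality in~\eqref{eq:ode} is an equality. Correspondingly, if all the symbols of $X^{(n)}$ are distinct, then $\Phi_j=j-m$, and~\eqref{eq:epi} is an equality.

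\subsection{Dalai's Conjecture}

Theorem~\ref{thm:epi} holds for every input, so it is natural to ask why it does not give convexity of the capacity. The theorem compares three inputs, each obtained from the previous one by a deletion. To prove convexity at a given point, we need the optimal input to be the middle one. In other words, it must itself be the output of a deletion channel. This is the case for every $(\pi,\tau)$-chain. It need not be the case for a capacity-achieving input, whose support may not be closed under deletions.

\appendix[Proof of Lemma~\ref{lem:sqrt}]

Here $Y=A(X^L)$. Let $\m C$ be the set of multiples of $r+1$ in $\{r+1,\ldots,L-r\}$, and let $\Xi$ be the collection of input symbols at positions outside $\m C$. Every transition factor of $P(x)$ involves at most one position of $\m C$. So, given $\Xi$, the symbols $X_i$ with $i\in\m C$ are independent, and each takes every value with probability at least $p^{r+1}$.

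Fix a letter $x_*$, and for $i\in\m C$ put
\begin{align*}
\phi(x)=\I(x=x_*)-P(x_*),\qquad\xi_i=\phi(X_i)-\E[\phi(X_i)\mid\Xi].
\end{align*}
Then $\E[\xi_i\phi(X_j)]=0$ for $j\ne i$, whereas $\E[\xi_i\phi(X_i)]=\E\xi_i^2\ge p^{r+1}/2$. By conditional independence and Pinsker's inequality,
\begin{align}\label{eq:pinsker}
I_L\ge I(X_{\m C};Y\mid\Xi)\ge\sum_{i\in\m C}I(X_i;Y\mid\Xi)\ge2\sum_{i\in\m C}\E\big(\E[\xi_i\mid Y,\Xi]\big)^2 .
\end{align}

Let $T_i$ be the sum of $\phi(Y_j)$ over the indices $1\le j\le|Y|$ with $|j-\alpha i|\le\sqrt L+1$. Given $A$, it is a sum of at most $2\sqrt L+3$ terms $\phi(X_t)$, at distinct positions $t$. A positive source has absolutely summable covariances, so $\E T_i^2\le C_1\sqrt L$ for a constant $C_1$.

The term $\phi(X_i)$ occurs in $T_i$ whenever $A_i=1$ and $|K_{i-1}-\alpha(i-1)|\le\sqrt L$. By Chebyshev's inequality, this has probability at least $3\alpha/4$. Hence $\E[\xi_iT_i]\ge3\alpha p^{r+1}/8$. Since $T_i$ is a function of $Y$, the Cauchy--Schwarz inequality gives
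\begin{align*}
\E\big(\E[\xi_i\mid Y,\Xi]\big)^2\ge\frac{(\E[\xi_iT_i])^2}{\E T_i^2}\ge\frac{(3\alpha p^{r+1}/8)^2}{C_1\sqrt L}.
\end{align*}
Substituting this in~\eqref{eq:pinsker}, and noting that $|\m C|$ grows linearly in $L$, proves the lemma.

\end{document}
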